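\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pilip}{\pi^{\mathrm{Lip}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Lipschitz fillings in the Heisenberg groups by linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wenger and Young showed that a composition of Lipschitz maps
$S^k\to S^n\to\Hh^n$ has a Lipschitz filling when $n+2\le k<2n-1$.
Their proof depends on Gromov's Lipschitz extension theorem for the
Heisenberg group. We give a short, self-contained proof, in which that
theorem comes from a single interpolation formula and the filling comes
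from a single recursion. We also give a short proof, using level sets,
that Lipschitz maps $S^k\to\Hh^1$ with $k\ge2$ factor through trees.
\end{abstract}

\maketitle

The Heisenberg group $\Hh^n$ with its Carnot--Carath\'eodory metric is
contractible, but it contains bilipschitz $n$-spheres which bound no
Lipschitz ball. DeJarnette, Haj{\l}asz, Lukyanenko, and Tyson \cite{DHLT}
asked whether such a sphere induces an injection of $\pi_k(S^n)$ into the
Lipschitz homotopy group $\pilip_k(\Hh^n)$. Wenger and Young \cite{WY}
showed that it need not. The purpose of this paper is to simplify the proof
of their theorem.

\begin{thm}[\cite{WY}]\label{thm:main}
Let $n\ge2$ and $k\ge n+2$, and let $\alpha:S^n\to\Hh^n$ and
$\beta:S^k\to S^n$ be Lipschitz. Suppose that $k<2n-1$ or, more generally,
that $\beta$ is homotopic to a suspension. Then $\alpha\circ\beta$ has a
Lipschitz extension $D^{k+1}\to\Hh^n$.
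\end{thm}

The conclusion can fail when $k=n+1$ \cite{Haj} and when $k=2n-1$
\cite{HST}. The same argument gives the Euclidean version.

\begin{thm}[\cite{WY}]\label{thm:eucl}
Let $n\ge2$ and $k\ge n+1$. If a Lipschitz map $\beta:S^k\to S^n$ is
homotopic to a suspension, as it is when $k<2n-1$, then it has a Lipschitz
extension $D^{k+1}\to\R^{n+1}$ of rank at most $n$ almost everywhere.
\end{thm}

Both theorems hold under a slightly weaker assumption on $\beta$, which is
also considered in \cite{WY}. We cover it at the end of
Section~\ref{sec:fill}.

The deepest ingredient in the original proof of Theorem~\ref{thm:main} is
quoted there without proof: Lipschitz maps into $\Hh^n$ can be extended over
domains of dimension at most $n$. Gromov \cite[3.5.D]{Gro} derived this from
microflexibility, and a separate paper of Wenger and Young \cite{WYjet}
proves it by a construction with jet maps. Our main observation is that the
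extension can be written down. It is
\[
\Bigl(\sum_v\phi_v\,x_v,\ \sum_\sigma\psi_\sigma\,y_\sigma,\
\sum_v\phi_v\,z_v\Bigr),
\]
where $v$ and $\sigma$ run over the vertices and $n$-simplices of a
triangulation, $(\phi_v)$ and $(\psi_\sigma)$ are partitions of unity, and
$y_\sigma$ is the slope of the hyperplane through the $n+1$ points
$(x_v,z_v)\in\R^{n+1}$ with $v\in\sigma$. This combines Whitney's extension
method with the classical idea of lifting a polyhedral hypersurface to its
Legendrian of tangent hyperplanes.

For the filling itself, we keep two ideas from \cite{WY}: cutting a sphere
into about $M^{n+2}$ spheres of size $1/M$, and iterating as in Kaufman's
example \cite{Kau}. In place of obstruction theory, we line up holes along
the axis of a suspension. This device is due to Goldstein, Haj{\l}asz, and
Pankka \cite[Section~5]{GHP}, who used it for a $C^1$ version of
Theorem~\ref{thm:eucl}. We then iterate directly in $\Hh^n$ with one fixed
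Lipschitz constant. The auxiliary tower of complexes in \cite{WY}, and the
maps into and out of it, are not needed. The only outside results used for
Theorem~\ref{thm:main} are the three classical facts in
Section~\ref{sec:top}.

Finally, we reprove the factorization theorem of \cite{WY}. A metric space is
\emph{$C$-quasi-convex} if any two points $x,x'$ are the ends of a curve of
length at most $Cd(x,x')$. It is \emph{purely $2$-unrectifiable} if all
Lipschitz images in it of Borel subsets of $\R^2$ are $\mathcal H^2$-null.

\begin{thm}[\cite{WY}]\label{thm:tree}
Let $f:X\to Y$ be Lipschitz, where $X$ is $C$-quasi-convex,
$\pilip_1(X)=0$, and $Y$ is purely $2$-unrectifiable. Then $f$ is the
composition of a $C\Lip(f)$-Lipschitz map from $X$ to a metric tree and a
$1$-Lipschitz map from that tree to $Y$.
\end{thm}

This applies to $X=S^k$, $k\ge2$, and $Y=\Hh^1$ \cite{AK}. The proofs in
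\cite{WY} and, for cubes, in \cite{EH} show that loops in a quotient of $X$
enclose no signed area, and then use Wenger's characterization of trees
\cite{Wen}. We take the same quotient and compute its Gromov products
directly.

\section{Preliminaries}

Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $n$.
We write $D^m$ for the closed unit ball of $\R^m$ and $I$ for $[0,1]$.

\subsection{Heisenberg groups}
We use the model $\Hh^n=\R^n\times\R^n\times\R$ with product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\langle y,x'\rangle).
\]
The Carnot--Carath\'eodory metric $d$ is complete and left-invariant, and
the dilation $s_t(x,y,z)=(tx,ty,t^2z)$ multiplies it by $t$. For
$q=(x,y,z)$ and $q'=(x',y',z')$,
\begin{equation}\label{eq:dist}
d(q,q')\asymp|x'-x|+|y'-y|+|z'-z-\langle y,x'-x\rangle|^{1/2}.
\end{equation}
Indeed, both sides are continuous functions of $q^{-1}q'$ which vanish only
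at the identity and scale in the same way.

\subsection{Triangulations, holes, and suspensions}\label{sec:top}
Let $A\subsetneq\R^n$ be closed and nonempty, and let
$\delta=\dist(\cdot,A)$. Then $\R^n\setminus A$ has a \emph{Whitney
triangulation}: the diameter and inradius of each $n$-simplex $\sigma$ are
$\asymp\delta(p)$ for all $p\in\sigma$ (see \cite[Lemma~4.1]{Zim}). In
particular, each simplex meets $O(1)$ others. After a barycentric
subdivision, we can color the vertices $0,\dots,n$ so that every $n$-simplex
has one vertex of each color.

A \emph{system of $N$ holes} in $D^m$, $m\ge2$, is a list
$e=(e_1,\dots,e_N)$ of smooth orientation-preserving embeddings
$D^m\to\operatorname{int}D^m$ with disjoint images. Put
\[
D^m_e=D^m\setminus\bigcup_i e_i(\operatorname{int}D^m).
\]
For any two systems $e,e'$ of $N$ holes, there is a diffeomorphism $\Phi$ of
$D^m$, equal to the identity near the boundary, with $\Phi\circ e_i=e_i'$
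for all $i$. This is the \emph{disc theorem} \cite{Pal}, applied to one hole
at a time in the complement of the holes already placed.

Given a Lipschitz map $\beta_0:S^{k-1}\to S^{n-1}$, define a Lipschitz map
$P:\R^k\times\R\to\R^n\times\R$ by
\begin{equation}\label{eq:P}
P(w,t)=\bigl(|w|\,\beta_0(w/|w|),\,t\bigr),\qquad P(0,t)=(0,t).
\end{equation}
The \emph{suspension} of $\beta_0$ is $P|_{S^k}:S^k\to S^n$. By
\emph{Freudenthal's theorem} \cite[Corollary~4.24]{Hat}, every map
$S^k\to S^n$ with $k<2n-1$ is homotopic to a suspension.

\subsection{Metric derivatives}
The following facts are used only in Section~\ref{sec:tree}. Let $g$ be a
Lipschitz map from $I^2$ to a metric space. Kirchheim \cite{Kir} proved that
for almost every $p$ there is a seminorm $\md g_p$ with
\[
d(g(p+v),g(p))=\md g_p(v)+o(|v|).
\]
If $\mathcal H^2(g(I^2))=0$, his area formula shows that $\md g_p$ has a
nontrivial kernel for almost every $p$. If $\gamma$ is a smooth arc and
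$\md g$ exists at almost every point of $\gamma$, then
$\length(g\circ\gamma)=\int\md g_{\gamma(t)}(\gamma'(t))\,dt$.

\section{Extending maps by interpolation}

In this section we prove the form of Gromov's extension theorem that we
need.

\begin{lemma}\label{lem:ext}
Every $\lambda$-Lipschitz map $f$ from a nonempty closed set
$A\subset\R^n$ to $\Hh^n$ has an $O(\lambda)$-Lipschitz extension
$F:\R^n\to\Hh^n$.
\end{lemma}

\begin{proof}
After dilating, we may assume that $\lambda=1$. Take a colored Whitney
triangulation of $\R^n\setminus A$. Below, $\sigma$ and $\tau$ denote
$n$-simplices, and $\delta$ is evaluated at any point of the simplex under
discussion.

\emph{The hyperplanes.} Let $b_0=0$ and let $b_1,\dots,b_n$ be the standard
basis of $\R^n$. For a vertex $v$ of color $i$, choose a nearest point
$a_v\in A$ and set
\[
q_v=(x_v,y_v,z_v)=f(a_v)\cdot(R\,\delta(v)\,b_i,\,0,\,0),
\]
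where $R$ is a constant which we now choose. If $v_0,\dots,v_n$ are the
vertices of $\sigma$ in order of color, the matrix with rows
$(x_{v_i}-x_{v_0})/\delta(v_i)$, $1\le i\le n$, is $R\cdot\mathrm{Id}+O(1)$,
with error independent of $R$. Fix $R=R(n)$ so large that this matrix always
has an inverse of norm at most $1$. Then the points $(x_v,z_v)$,
$v\in\sigma$, lie on a unique hyperplane of the form
\[
\Pi_\sigma=\{(x,z):z=\langle y_\sigma,x\rangle+\mathrm{const}\}.
\]
We have $d(q_v,q_w)\lesssim\delta$ for $v,w\in\sigma$, so by
\eqref{eq:dist},
\[
\langle y_\sigma-y_{v_0},x_{v_i}-x_{v_0}\rangle
=z_{v_i}-z_{v_0}-\langle y_{v_0},x_{v_i}-x_{v_0}\rangle=O(\delta^2).
\]
Inverting the matrix gives $|y_\sigma-y_{v_0}|\lesssim\delta$. Hence
\begin{equation}\label{eq:close}
|x_v-x_w|+|y_v-y_w|+|y_\sigma-y_v|\lesssim\delta
\qquad\text{for all vertices }v,w\in\sigma.
\end{equation}

\emph{The formula.} Let $t_v$ be the barycentric coordinate of $v$, extended
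by zero, and let $\eta=1/(2n+2)$. The two families of functions
\[
(t_v-\eta)_+\qquad\text{and}\qquad
\Bigl(\eta-\sum_{v\notin\sigma}t_v\Bigr)_+,
\]
indexed by $v$ and by $\sigma$, have sums at least $1/2$ and $\eta$
respectively. Dividing by these sums gives partitions of unity $(\phi_v)$
and $(\psi_\sigma)$ such that
\begin{equation}\label{eq:supp}
\phi_v\,\psi_\sigma\equiv0\qquad\text{unless }v\in\sigma.
\end{equation}
Let $F=f$ on $A$, and on $\R^n\setminus A$ let
\[
F=(x,y,z)=\Bigl(\sum_v\phi_v\,x_v,\ \sum_\sigma\psi_\sigma\,y_\sigma,\
\sum_v\phi_v\,z_v\Bigr).
\]

\emph{The Lipschitz bound.} On a simplex $\tau$, only the $O(1)$ terms with
$v\in\tau$ or $\sigma\cap\tau\ne\emptyset$ occur, and their weights are
$O(1/\delta)$-Lipschitz. Fix a vertex $w\in\tau$. Subtracting $x_w$ and
$y_w$ from the coefficients and using \eqref{eq:close}, we see that $x$ and
$y$ are $O(1)$-Lipschitz on $\tau$ and stay within $O(\delta)$ of $x_w$ and
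$y_w$.

By \eqref{eq:supp}, the map $(x,z)$ sends the open set $\{\psi_\sigma>0\}$
into $\Pi_\sigma$. So if $p'$ is close enough to $p$, then
$z(p')-z(p)=\langle y_\sigma,x(p')-x(p)\rangle$ for every $\sigma$ with
$\psi_\sigma(p)>0$. Averaging with the weights $\psi_\sigma(p)$ gives
\[
z(p')-z(p)=\langle y(p),x(p')-x(p)\rangle.
\]
The last term of \eqref{eq:dist} therefore vanishes, and
$d(F(p),F(p'))\lesssim|p-p'|$. Thus $F$ is $O(1)$-Lipschitz on every segment
which misses $A$.

If $p\in\tau$, then $(x(p),z(p))\in\Pi_\tau$, so
\[
z(p)-z_w-\langle y_w,x(p)-x_w\rangle
=\langle y_\tau-y_w,x(p)-x_w\rangle=O(\delta^2).
\]
Hence $d(F(p),q_w)\lesssim\delta(p)$, and for every $a\in A$,
\[
d(F(p),f(a))\lesssim\delta(p)+|a_w-a|\lesssim|p-a|.
\]
This gives the required bound for the endpoints of a segment which meets
$A$.
\end{proof}

\section{Filling spheres}\label{sec:fill}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:eucl}. We
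first extend $\alpha$ over a ball with holes, so that each hole carries a
small sphere.

\begin{lemma}\label{lem:cut}
There is a $c=c(n)$ with the following property. For each integer $M\ge2$,
there are a number $L$ and a system $e$ of $N\le cM^{n+2}$ holes in
$D^{n+1}$ such that every $\lambda$-Lipschitz map $\alpha:S^n\to\Hh^n$ has
an $L\lambda$-Lipschitz extension $G:D^{n+1}_e\to\Hh^n$ for which the maps
$\alpha_i=G\circ e_i|_{S^n}$ are $(c\lambda/M)$-Lipschitz.
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$ and that the image of $\alpha$ contains the
identity. By \eqref{eq:dist},
\begin{equation}\label{eq:holder}
d(s_t\alpha(w),s_{t'}\alpha(w))\lesssim|t-t'|^{1/2}
\qquad(w\in S^n,\ 0<t,t'\le1).
\end{equation}
Cut each facet of $[-1,1]^{n+1}$ into $M^n$ equal cubes and project them
radially. This tiles $S^n$, and each tile comes with an
$O(1/M)$-Lipschitz parametrization $u:I^n\to S^n$. The ball $D^{n+1}$ then
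consists of the central ball of radius $M^{-2}$ and $O(M^{n+2})$ cubical
cells with charts
\[
\kappa:I^n\times I\to D^{n+1},\qquad
\kappa(a,b)=\frac{j+b}{M^2}\,u(a)\qquad(1\le j<M^2).
\]
On a common face, two charts differ by an isometry.

On the spheres of radii $t=j/M^2$, $1\le j\le M^2$, put
$G(tw)=s_t\alpha(w)$. By \eqref{eq:holder}, each $G\circ\kappa$ is
$O(1/M)$-Lipschitz on $I^n\times\{0,1\}$. Use Lemma~\ref{lem:ext}, in the
charts, to extend $G$ over the remaining faces of dimensions $1,\dots,n$ in
turn. Each of these $n$ rounds costs a bounded factor, so $G\circ\kappa$ is
$O(1/M)$-Lipschitz on $\partial I^{n+1}$. Let $B$ be the closed ball of
radius $1/4$ at the center of $I^{n+1}$. Extend $G\circ\kappa$ to
$I^{n+1}\setminus\operatorname{int}B$ by making it constant along rays from
the center. It is still $O(1/M)$-Lipschitz.

The holes are the sets $\kappa(B)$, parametrized through similarities
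$D^{n+1}\to B$ of the appropriate orientation, and the central ball, for
which $\alpha_i=s_{M^{-2}}\circ\alpha$. Since $D^{n+1}_e$ is quasi-convex
and the finitely many charts are bilipschitz, $\Lip G$ is bounded in terms
of $n$ and $M$.
\end{proof}

Next we transfer the holes to dimension $k+1$, following \cite{GHP}. Their
sizes and positions there can be chosen freely.

\begin{lemma}\label{lem:axis}
Let $\beta:S^k\to S^n$ be the suspension of a Lipschitz map, and let $e'$
and $e$ be systems of $N$ holes in $D^{k+1}$ and $D^{n+1}$. There is a
Lipschitz map $h:D^{k+1}_{e'}\to D^{n+1}_e$ such that $h=\beta$ and
$h\circ e_i'=e_i\circ\beta$ on $S^k$.
\end{lemma}

\begin{proof}
By the disc theorem, we may assume that both systems are given by
$p\mapsto(0,t_i)+\rho p$, with the same $t_i$ and $\rho$. The map $P$ of
\eqref{eq:P} preserves the distance to each point $(0,t)$ and commutes with
these similarities. Take $h=P$.
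\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Homotopic Lipschitz maps between spheres are Lipschitz homotopic. Using such
a homotopy on a collar of $S^k$, we may assume that $\beta$ is the
suspension of a Lipschitz map.

Let $r=c/M$. As $M\to\infty$, the number of disjoint closed $r$-balls which
fit in the interior of $D^{k+1}$ grows like $M^{k+1}$. Since $k+1>n+2$, we
can fix $M$ so that this number is at least the $N$ of
Lemma~\ref{lem:cut}. This gives a system of $N$ holes $e_i'(p)=p_i+rp$ in
$D^{k+1}$, with $r<1$. Let $h$ be as in Lemma~\ref{lem:axis}, and put
$L'=L\Lip h$.

For any $\lambda$-Lipschitz $\alpha$, the map $G\circ h$ is an
$L'\lambda$-Lipschitz extension of $\alpha\circ\beta$ to $D^{k+1}_{e'}$. Its
values on the boundary of the $i$th hole are given by
\[
(G\circ h)\circ e_i'=\alpha_i\circ\beta,\qquad\Lip\alpha_i\le r\lambda.
\]
Apply the same construction to $\alpha_i$, and use $e_i'$ to insert the
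result in the $i$th hole. The inserted map has Lipschitz constant at most
$L'(r\lambda)/r=L'\lambda$. The combined map is also $L'\lambda$-Lipschitz,
because a segment leaving a hole crosses its boundary, where the definitions
agree.

Now repeat this in the new holes, and so on. After $j$ steps, the remaining
holes are disjoint balls of radius $r^j$. In the limit we get an
$L'\lambda$-Lipschitz extension of $\alpha\circ\beta$ to a dense subset of
$D^{k+1}$. It extends to $D^{k+1}$ because $\Hh^n$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eucl}]
If $\alpha:S^n\to\R^{n+1}$ is $\lambda$-Lipschitz and its image contains
$0$, the cone $tw\mapsto t\alpha(w)$ is $O(\lambda)$-Lipschitz. In the proof
of Lemma~\ref{lem:cut}, we can therefore use $M$ concentric spheres instead
of $M^2$ and let $G$ be the cone on all faces of dimension at most $n$. Then
$N\lesssim M^{n+1}$, and the image of $G$ is a null set.

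The recursion now works for $k+1>n+1$. Start it with the inclusion
$S^n\subset\R^{n+1}$. The points lying in holes of every generation form a
null set, since $Nr^{k+1}<1$. All other points are mapped into a null set.
By the coarea formula, the extension has rank at most $n$ almost everywhere.
\end{proof}

\begin{remark}
The weaker assumption in \cite{WY} is that
$(\sum_i\iota_i)\circ\beta=\sum_i\iota_i\circ\beta$ in $\pi_k$ of every
finite wedge of $n$-spheres, where the $\iota_i$ are the inclusions. Both
proofs apply to such $\beta$, because Lemma~\ref{lem:axis} still holds, by
the following argument from that paper. For $m\ge2$, a map from the boundary
of an $(m+1)$-ball with holes to a simply connected space extends if and
only if its outer class in $\pi_m$ is the sum of its inner classes. Apply
this to the identity of the simply connected space $W=D^{n+1}_e$. The
inclusion $\iota:S^n\to W$ is then $\sum_i e_i|_{S^n}$ in $\pi_n(W)$, so the
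assumption gives $\iota\circ\beta=\sum_i e_i\circ\beta$ in $\pi_k(W)$. Thus
a continuous $h$ exists. Since $W$ is a Lipschitz neighborhood retract, $h$
can be approximated by a Lipschitz map with the same boundary values.
\end{remark}

\section{Finding trees from level sets}\label{sec:tree}

In this section we prove Theorem~\ref{thm:tree}. The idea is that a map of
rank one hardly moves along the level curves of a distance function.

\begin{lemma}\label{lem:level}
Let $Y$ be purely $2$-unrectifiable, let $g:I^2\to Y$ be Lipschitz, and let
$w:I^2\to\R$ satisfy $|w(p)-w(q)|\le\length(g|_{[p,q]})$ for all $p,q$.
Suppose that $w<a$ on the bottom side and $w>a$ on the top side. Then for
every $\varepsilon>0$ there is a smooth arc $\gamma$ from the left side to
the right side such that $w>a-\varepsilon$ on $\gamma$ and
$\length(g\circ\gamma)<\varepsilon$.
\end{lemma}

\begin{proof}
The function $w$ is Lipschitz. Differentiating the hypothesis along lines in
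a countable dense set of directions shows that, for almost every $p$, we
have $|dw_p(v)|\le\md g_p(v)$ for all $v$. The kernel of $\md g_p$ is thus
nontrivial and orthogonal to $\nabla w(p)$. So $\md g(\nabla^\perp w)=0$
almost everywhere, where $\nabla^\perp$ is the gradient rotated by a right
angle.

Choose smooth functions $w_j\to w$ uniformly, with $\nabla w_j\to\nabla w$
in $L^1$. Almost every $t$ is a regular value of $w_j$ and of its
restrictions to the sides. By the coarea formula, $\md g$ exists almost
everywhere on almost every level set, and
\[
\int_\R\length\bigl(g|_{\{w_j=t\}}\bigr)\,dt
=\int_{I^2}\md g(\nabla^\perp w_j)
\le\Lip(g)\int_{I^2}|\nabla w_j-\nabla w|\longrightarrow0.
\]
Fix $b>a$ with $w>b$ on the top side. For large $j$, we have
$|w_j-w|<\varepsilon$, $w_j<a$ on the bottom, and $w_j>b$ on the top, and
there is a regular $t\in(a,b)$ as above for which $g$ has length less than
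$\varepsilon$ on $\{w_j=t\}$. This level set is a compact $1$-manifold which
misses the top and bottom and has an odd number of endpoints on the left
side. One of its arcs therefore joins the left side to the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
As in \cite{WY}, let $d_f(x,y)$ be the infimum of $\length(f\circ c)$ over
Lipschitz curves $c$ from $x$ to $y$. Let $Z$ be the metric space obtained
from $(X,d_f)$ by identifying points at distance zero. Since
\[
d(f(x),f(y))\le d_f(x,y)\le C\Lip(f)\,d(x,y),
\]
the map $f$ factors through $Z$ with the stated constants, and $Z$ is
connected. Given $o\in X$, write
\[
u(x)=d_f(o,x),\qquad(x|y)=\tfrac12\bigl(u(x)+u(y)-d_f(x,y)\bigr).
\]
A connected metric space is a metric tree if it is $0$-hyperbolic, that is,
if $(x|z)\ge\min\{(x|y),(y|z)\}$ for all $o,x,y,z$
\cite[Theorem~3.40]{Eva}. This inequality follows by concatenating curves
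once we show that
\begin{equation}\label{eq:product}
(x|y)=\sup_c\,\min(u\circ c),
\end{equation}
where $c$ runs over Lipschitz curves from $x$ to $y$. (The right side is a
continuous version of the quantity used in Gromov's approximation by trees
\cite{GroHyp}.)

By the triangle inequality, $2u\ge u(x)+u(y)-\length(f\circ c)$ at every
point of $c$. This proves ``$\le$'' in \eqref{eq:product}.

For the converse, since $(x|y)\ge0$, it is enough to show that $(x|y)\ge a$
whenever $0<a<\min(u\circ c)$. Let $\varepsilon>0$. Join $o$ to $x$ and to
$y$ by Lipschitz curves $c_x,c_y$ with
\[
\length(f\circ c_x)<u(x)+\varepsilon,\qquad
\length(f\circ c_y)<u(y)+\varepsilon.
\]
Since $\pilip_1(X)=0$, there is a Lipschitz map $\varrho:I^2\to X$ which is
$o$ on the bottom, $c$ on the top, and $c_x$ and $c_y$ on the left and
right. Apply Lemma~\ref{lem:level} to $f\circ\varrho$ and $u\circ\varrho$.
We get points $x'$ on $c_x$ and $y'$ on $c_y$ with $d_f(x',y')<\varepsilon$
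and $u(x'),u(y')>a-\varepsilon$. The part of $f\circ c_x$ up to $x'$ has
length at least $u(x')$, so $d_f(x,x')<u(x)-a+2\varepsilon$, and likewise
for $y$. Hence
\[
d_f(x,y)<u(x)+u(y)-2a+5\varepsilon.
\]
Letting $\varepsilon\to0$ gives $(x|y)\ge a$.
\end{proof}

\end{document}
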